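# Modulation Instability of Continuous Waves in Imperfect Fiber Rings and Arrays

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a necessary and sufficient condition for temporal modulation instability in arrays of unequal coupled fibers, with any number of cores and any twist. In almost every ring, and at every power, a continuous wave is free of instability exactly when the Hessian of its energy is nonnegative. The same holds in any connected array for waves that light every core. We also prove the corresponding nonlinear stability and instability results. For vortices in a twisted ring, the known zero-gain regime splits at an explicit critical power. Above it the vortex is nonlinearly stable and tolerates small imperfections. Below it, arbitrarily weak core mismatch opens a new instability band, whose gain we derive in closed form.

## I. Introduction

Modulation instability (MI) limits the propagation of continuous waves (CWs) in Kerr fibers and seeds the generation of new frequencies [1]. Maitland, Faccio and Biancalana [2] derived its gain spectrum for uniform vortices in a twisted ring of $N$ identical cores. With normal dispersion, their gain vanishes over half of all twist phases. MI has also been analyzed for symmetric fibers with a central core [3], three-core fibers [4], asymmetric dual-core fibers [5], chiral photonic crystal fibers [6] and pairs of coupled microresonators [7]. The stability of discrete vortices and localized states in multicore fibers is studied in [8, 9]. These works treat particular states, relying on symmetry, a small number of cores or numerical spectra. Fabricated cores are never identical, and to our knowledge no criterion is available for the CWs of an array with arbitrarily many unequal cores.

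Here we show that, for almost every array, the criterion is Landau's energetic one: the wave must minimize the energy to second order. Energetic and dynamical stability are in general different. Paraoanu [10] computed both thresholds for a ring of identical condensates, the analogue of the fiber ring without dispersion, and found that they do not coincide. Ianeselli, Menotti and Smerzi [11] studied how a defect excites a superflow beyond the Landau threshold. Our argument starts from the observation of Rousset and Tzvetkov [12] that a simple negative eigenvalue of the Hessian forces instability along an extra dispersive direction, which here is time. The main step is to exclude the degeneracies that defeat this mechanism, for all CWs and all powers at once. This is a nonlinear counterpart of the von Neumann–Wigner non-crossing rule [13].

We begin with the model and a test for gain. We then prove the criterion for generic arrays and its nonlinear consequences. Finally we return to the twisted ring and calculate the gain induced by core mismatch.

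## II. Instability Model

Place $N$ cores on the vertices of a connected graph with $N_b$ bonds. The fields obey

$$
i\partial_zE_n=\frac{\beta_2}{2}\partial_t^2E_n-\gamma_n|E_n|^2E_n-\sum_jC_{nj}E_j ,\tag{1}
$$

with $\beta_2\ne0$ and $\gamma_n>0$. The Hermitian matrix $C$ has the core detunings $C_{nn}=\delta_n$ on its diagonal. On each oriented bond $e=(n,j)$ we have $C_{nj}=\Delta_ee^{-i\phi_e}$, with coupling $\Delta_e>0$ and Peierls phase $\phi_e$. The model of [2] is the ring with $\delta_n=0$ and common $\gamma$, $\Delta$, $\phi$, which we call the *ideal ring*. Rings always have $N\ge3$.

A CW is a solution $E=\psi e^{ikz}$ with constant $\psi\in\mathbb C^N\setminus\{0\}$. Equivalently,

$$
M\psi=0,\qquad M=C-k+\operatorname{diag}(\gamma_n|\psi_n|^2).\tag{2}
$$

We call it *lit* if every $\psi_n\neq0$.

Regard $\mathbb C^N$ as $\mathbb R^{2N}$ with $\langle v,w\rangle=\operatorname{Re}\sum\bar v_nw_n$, and let $J$ be multiplication by $i$. Put $\sigma=\operatorname{sgn}\beta_2$ and $E=(\psi+w)e^{ikz}$. Linearizing (1) gives

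$$
\partial_zw=\sigma J\Big(L-\frac{|\beta_2|}{2}\partial_t^2\Big)w,\qquad 
(Lw)_n=\sigma\big[(Mw)_n+2\gamma_n\psi_n\operatorname{Re}(\bar\psi_nw_n)\big].\tag{3}
$$

The real symmetric matrix $L$ satisfies $L(i\psi)=0$. Up to a factor of 2 it is the Hessian at $\psi$ of the energy

$$
W(u)=\sigma\Big[\langle u,(C-k)u\rangle+\tfrac12\sum\gamma_n|u_n|^4\Big].
$$

At detuning $\Omega$, the power gain is

$$
G(\Omega)=2\max\{\operatorname{Re}\nu:\ \det(L+s+\nu J)=0\},\qquad s=\tfrac12|\beta_2|\Omega^2 .\tag{4}
$$

Transposition shows that the roots come in pairs $\pm\nu$. The wave *has MI* if $G(\Omega)>0$ for some real $\Omega$.

Let $\lambda_1\le\dots\le\lambda_{2N}$ be the eigenvalues of $L$. A subspace $V$ is *isotropic* if $JV\perp V$; every real line is isotropic.

**Lemma 1.**

(a) If $\lambda_1\ge0$, there is no MI.

(b) If $\lambda_1<0$ and its eigenspace $V$ is isotropic, then $G>0$ for all $s$ slightly below $-\lambda_1$.

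(c) If an odd number of the $\lambda_j+s$ are negative and none vanishes, then $G\ge2\min_j|\lambda_j+s|$.

Parts (b) and (c) are finite-dimensional variants of the mechanism in [12].

*Proof.* (a) For $s>0$ the conserved form $\langle w,(L+s)w\rangle$ is positive definite, so $G=0$. Continuity covers $s=0$.

(b) Set $s=-\lambda_1-\epsilon^2$ and $\nu=\epsilon\mu$. Let $L_\perp$ be the restriction of $L$ to $V^\perp$, so that $L_\perp-\lambda_1>0$. The map $X=J|_V$ sends $V$ isometrically into $V^\perp$. The Schur complement of $L+s+\nu J$ on $V$ is therefore

$$
\epsilon^2\big[-1+\mu^2X^T(L_\perp-\lambda_1)^{-1}X+O(\epsilon)\big],
$$

uniformly for bounded complex $\mu$. At $\epsilon=0$ the determinant of the bracket has a positive root $\mu$. By Hurwitz's theorem a root with $\operatorname{Re}\mu>0$ persists for small $\epsilon$.

(c) The determinant in (4) is negative at $\nu=0$ and positive for large real $\nu$, so it has a root $\nu>0$. A corresponding unit null vector $v$ gives $\nu=|(L+s)v|\ge\min_j|\lambda_j+s|$. ∎

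## III. Generic Array Gain Spectra

**Theorem 1.** Fix the graph and the phases $\phi_e$. There is a nonzero polynomial $\Pi$ in the parameters $(\delta_n,\Delta_e,\gamma_n)$ with the following property. Whenever $\Pi\ne0$, every lit CW, at any power, satisfies

$$
\text{no MI}\iff L\ge0 .\tag{5}
$$

If the graph is a ring, (5) holds for every CW, lit or not.

The exceptional arrays thus form a nowhere dense set of measure zero, and this set does not depend on the pump. By Lemma 1, it suffices to prove that a negative lowest eigenvalue of $L$ has an isotropic eigenspace.

### Waves without circulating power

Suppose that $C$ and $\psi$ can both be made real by rephasing the cores. Then $L$ splits into the block $\sigma(M+2\operatorname{diag}\gamma_n\psi_n^2)$ acting on $\operatorname{Re}w$ and the block $\sigma M$ acting on $\operatorname{Im}w$. Each block acts on an isotropic subspace. We are done unless their lowest eigenvalues coincide.

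The blocks differ by a semidefinite diagonal matrix. By the Rayleigh principle, coincidence requires a lowest unit eigenvector $f$ of $\sigma M$ that vanishes wherever $\psi_n\ne0$. This is impossible for a lit wave.

It is also impossible in a ring. There (2) is a three-term recurrence, so no two dark cores are adjacent, and hence $f^T\sigma Mf\ge\min_n\sigma M_{nn}$. This minimum strictly exceeds the lowest eigenvalue of $\sigma M$, because no coordinate vector is an eigenvector.

Every CW of a ring with a dark core belongs to this real class. Say $\psi_N=0$, and rephase so that $\psi_1$ and $C_{12},\dots,C_{N-1,N}$ are real. The recurrence makes every $\psi_n$ real. The equation $C_{N1}\psi_1+C_{N,N-1}\psi_{N-1}=0$, with $\psi_1\neq0$, then makes $C_{N1}$ real.

### Waves with circulating power

It remains to treat lit waves. Write $\psi_n=\sqrt{\rho_n}e^{i\alpha_n}$ with $\alpha_1=0$. For $e=(n,j)$ define

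$$
K_e=\Delta_e\sqrt{\rho_n\rho_j},\qquad\theta_e=\alpha_j-\alpha_n-\phi_e,\qquad g_n=2\gamma_n\rho_n^2 .
$$

Multiply the $n$th equation of (2) by $\bar\psi_n$. The imaginary part is Kirchhoff's law,

$$
\sum_{e\ni n}\pm K_e\sin\theta_e=0,\tag{6}
$$

with signs given by the orientation. The real part determines $\delta_n$. Thus all pairs consisting of an array and a lit CW are parametrized by a solution $(\alpha,K)$ of (6), free positive vectors $\rho$ and $g$, and a free real $k$.

Write $\bar\psi_nM_{nj}\psi_j=A_{nj}+iB_{nj}$, with $A$ real symmetric and $B$ real antisymmetric. This matrix has bond entries $K_ee^{i\theta_e}$ and zero row sums, so it depends only on $(\alpha,K)$. If $B=0$ we are in the real class, so assume $B\neq0$. With $w_n=\psi_n(x_n+iy_n)$, the equation $Lw=\sigma\lambda w$ becomes

$$
\begin{pmatrix}A+g-\lambda\rho&-B\\ B&A-\lambda\rho\end{pmatrix}\begin{pmatrix}x\\y\end{pmatrix}=0,\tag{7}
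$$

where $g$ and $\rho$ stand for diagonal matrices.

Call a point $(\alpha,K,\rho,g,k)$ *bad* if, for some $\lambda\ne0$, the solution space $V$ of (7) has dimension at least two and is not contained in $\{x=0\}$. The subspace $\{x=0\}$ is isotropic. So at any point that is not bad, every nonzero eigenvalue of $L$ has an isotropic eigenspace. We show that the bad set has dimension at most $N_b+2N-1$.

We treat $e^{i\alpha_n}$ as a point of the unit circle, so that all sets and maps below are semialgebraic. We use three standard facts [14].

- A semialgebraic map does not increase dimension.
- A set with fibers of dimension at most $d$ over a base of dimension $d'$ has dimension at most $d+d'$.
- A semialgebraic subset of $\mathbb R^n$ of dimension less than $n$ lies in the zero set of a nonzero polynomial.

Consider the following two conditions.

(i) The bonds with $\cos\theta_e\ne0$ connect all the cores.

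(ii) There are no $y\ne0$ and $\lambda\ne0$ with $By=0$ and $Ay=\lambda\rho y$.

**Step 1.** *The solutions of (6) have dimension at most $N_b$. Those violating (i) have dimension at most $N_b-1$.*

Partition the solutions according to which bonds have $\sin\theta_e=0$ and which have $\cos\theta_e=0$. In one part, let the graph of bonds with $\sin\theta_e\ne0$ have $\kappa$ components, counting isolated cores. For fixed $\alpha$, (6) imposes $N-\kappa$ independent linear conditions on $K$.

Since the full graph is connected, the bonds with $\sin\theta_e=0$ contain a forest with $\kappa-1$ bonds. Each bond of the forest restricts a phase difference to finitely many values, so $\alpha$ has at most $N-\kappa$ dimensions. The total is at most $(N-\kappa)+(N_b-N+\kappa)=N_b$.

If (i) fails, some cut of the graph consists only of bonds with $\cos\theta_e=0$. The forest does not cross this cut. Adding one cut bond to it fixes one more independent phase difference.

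**Step 2.** *For fixed $(\alpha,K)$ with $B\ne0$, the $\rho$ violating (ii) have dimension at most $N-1$.*

Let $y$ violate (ii) and have support $S$. Then $y$ lies in the subspace of $\mathbb R^S$ defined by $By=0$ and $(Ay)_n=0$ for $n\notin S$.

This subspace is proper. Otherwise the columns of $B$ indexed by $S$ would vanish, and $A+iB$ would have no entry joining $S$ to its complement. Connectedness would then force $S=\{1,\dots,N\}$, and so $B=0$.

Hence $y$, up to scale, has at most $|S|-2$ dimensions. For $n\in S$, the value $\rho_n=(Ay)_n/(\lambda y_n)$ is fixed by $\lambda$ and by $y$ up to scale. The remaining $N-|S|$ entries of $\rho$ are free. The total is at most $(|S|-2)+1+(N-|S|)=N-1$.

**Step 3.** *For fixed $(\alpha,K,\rho)$, the bad $g$ have dimension at most $N-1$. If (i) and (ii) hold, they have dimension at most $N-2$.*

We repeatedly use a uniqueness property:

(U) Given $\lambda$ and all entries of $g$ except $g_n$, at most one value of $g_n$ allows a solution of (7) with $x_n\ne0$.

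Indeed, for two such values and solutions, symmetry of the matrix gives $(g_n-g_n')x_nx_n'=0$.

Let $g$ be bad. Choose $n$ such that $x_n$ does not vanish identically on $V$. Since $\dim V\ge2$, there is a nonzero $v=(x,y)\in V$ with $x_n=0$. Let $S$ be the support of this $x$, so that $n\notin S$. There are finitely many choices of $(n,S)$, and we bound each separately.

Suppose $S$ is empty. Then (ii) fails, and $\lambda$ is one of the finitely many eigenvalues of $\rho^{-1}A$. By (U), such $g$ have dimension at most $N-1$.

Suppose $S$ is nonempty, and fix $\lambda$. The vector $v$ still solves (7) if the entries of $g$ outside $S$ are replaced by zero. By (U), the entries $g_S$ therefore lie in a set of dimension at most $|S|-1$. By (U) again, $g_n$ is determined by the other entries of $g$. This leaves at most $N-2$ dimensions for each $\lambda$, and at most $N-1$ when $\lambda$ varies. The first claim follows.

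Now assume (i) and (ii), so that $S$ is nonempty. When $A-\lambda\rho$ is invertible, eliminating $y$ from (7) gives

$$
(\Sigma(\lambda)+g)x=0,\qquad\Sigma(\lambda)=A-\lambda\rho+B(A-\lambda\rho)^{-1}B .
$$

The off-diagonal entries of $\Sigma$ are rational in $\lambda$ and tend to those of $A$ as $\lambda\to\infty$. By (i), for all but finitely many $\lambda$, the matrix $\Sigma$ exists and its nonzero entries connect all the cores.

For such $\lambda$, the equations $(\Sigma x)_j=0$ for $j\notin S$ confine $x$ to a proper subspace of $\mathbb R^S$. For $j\in S$, the entry $g_j=-(\Sigma x)_j/x_j$ depends only on $x$ up to scale. So $g_S$ has at most $|S|-2$ dimensions. Since $g_n$ is again determined by the other entries, $g$ has at most $N-3$ dimensions, or $N-2$ when $\lambda$ varies. Each of the finitely many remaining $\lambda$ contributes at most $N-2$, by the previous paragraph. This completes Step 3.

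**Conclusion of the proof.** Count dimensions in the order $(\alpha,K,\rho)$, $g$, $k$. Bad points satisfying (i) and (ii) have dimension at most

$$(N_b+N)+(N-2)+1 .$$

The other bad points have dimension at most

$$(N_b+N-1)+(N-1)+1 .$$

Both numbers equal $N_b+2N-1$. The arrays that support a bad wave are the image of the bad set in the parameter space of $(\delta,\Delta,\gamma)$, which has dimension $N_b+2N$. They therefore lie in the zero set of a nonzero polynomial $\Pi$. ∎

### Two consequences

For $\beta_2<0$ we have $\langle\psi,L\psi\rangle=-2\sum\gamma_n|\psi_n|^4<0$. Every CW covered by Theorem 1 then has MI, whatever the twist.

For $\beta_2>0$, let $v$ be a unit eigenvector of $C$ with the lowest eigenvalue $k_{\min}$. Testing $L\ge0$ on $v$ and $iv$ and adding shows that such a CW can be free of MI only if

$$
k\le k_{\min}+2\max_n\gamma_n|\psi_n|^2 .\tag{8}
$$

At low power, this leaves only waves whose propagation constant is close to that of the lowest supermode.

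## IV. Nonlinear Evolution

We next show that the linear criterion governs the full equation (1). Put $u=Ee^{-ikz}=\psi+w$ with $w\in H^1(\mathbb R;\mathbb C^N)$. The equation for $w$ is (3) plus quadratic and cubic terms. It is locally well posed because $H^1$ is an algebra.

Let $r(u)$ be the distance in $\mathbb C^N$ from $u$ to the circle $\{e^{i\alpha}\psi\}$. We measure the deviation from the CW by

$$
\mathcal N(u)^2=\int\big(|\partial_tu|^2+r(u)^2\big)\,dt .
$$

Since $|\partial_tr^2|\le2r|\partial_tu|$, we have $\sup_tr\le\mathcal N$.

**Theorem 2.** The following hold for any array and any CW.

(a) Suppose $L\ge0$ and $\ker L=\mathbb R\,i\psi$. There is $c>0$ such that, if $\mathcal N(u(0))$ is small enough, the solution is global and $\mathcal N(u(z))\le c\,\mathcal N(u(0))$ for all $z$.

(b) Suppose the wave has MI. There are $\eta>0$ and perturbations, arbitrarily small in $H^1$, for which $\mathcal N(u(z))\ge\eta$ at some $z>0$.

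The proof adapts the energy method for nonzero backgrounds [15] and the wave-packet method of [16].

*Proof.* (a) The energy

$$
H=\int\Big(\tfrac12|\beta_2||\partial_tu|^2+W(u)-W(\psi)\Big)dt
$$

is conserved. The function $W$ is phase invariant, and $W(\psi+w)-W(\psi)=\langle w,Lw\rangle+O(|w|^3)$. If $\psi$ is the point of the circle nearest to $\psi+w$, then $w\perp i\psi$. Hence there is $r_0>0$ such that $W(u)-W(\psi)$ is bounded above and below by positive multiples of $r(u)^2$ for $r\le r_0$.

It follows that $H$ is comparable to $\mathcal N^2$ while $\mathcal N\le r_0$. Conservation of $H$ and continuity in $z$ give the stated bound. Both $\|u\|_\infty$ and $\|\partial_tw\|_2$ then stay bounded. By Gronwall's inequality $\|w\|_2$ grows at most exponentially, so the solution is global.

(b) Let $\nu_0=\max_\Omega G/2>0$. The linear propagator has $H^1$ norm at most $c_1e^{5\nu_0z/4}$. For large $|\Omega|$ this follows from the conserved positive form in Lemma 1(a). For bounded $\Omega$ it follows from the resolvent integral for the matrix exponential.

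Choose a compact interval $I\subset(0,\infty)$ on which $G/2\ge3\nu_0/4$. Form a wave packet $w_0$ with Fourier support in $\pm I$, using a measurable choice of the fastest-growing unit eigenvectors. Let $w_{\rm lin}$ be the linear evolution of $\epsilon w_0$, and put $\Gamma(z)=\|w_{\rm lin}(z)\|_{H^1}$. By Plancherel's theorem,

$$
\Gamma(z')\le e^{-3\nu_0(z-z')/4}\,\Gamma(z)\qquad(z'\le z).
$$

Let $w$ be the nonlinear solution with the same initial value. While $\|w\|_{H^1}\le2\Gamma\le1$, Duhamel's formula gives

$$
\|w-w_{\rm lin}\|_{H^1}\le c_2\int_0^ze^{5\nu_0(z-z')/4}\,\Gamma(z')^2dz'\le c_3\Gamma(z)^2 .
$$

By continuity this estimate holds until $\Gamma$ reaches $\Gamma_*=\min(1/2,1/(2c_3))$. At that point the part of $w$ with frequencies in $\pm I$ has $H^1$ norm at least $\Gamma_*/2$. Since $0\notin I$, this bounds $\|\partial_tu\|_2$ below independently of $\epsilon$. ∎

Theorems 1 and 2 decide the nonlinear stability of every CW in a generic ring, except in the marginal case where $L\ge0$ has an additional zero mode.

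## V. Twisted Ring Gain Spectra

Take $\beta_2>0$ and the vortex $\psi_n=\sqrt{P}e^{2\pi imn/N}$ of the ideal ring. Put $p=\gamma P$ and $\vartheta=2\pi m/N-\phi-\pi$, reduced to $(-\pi,\pi]$. For $q\in2\pi\mathbb Z/N$ define

$$
a_q=2\Delta\cos\vartheta\,(1-\cos q),\qquad b_q=2\Delta\sin\vartheta\sin q,\qquad R_q=\sqrt{b_q^2+p^2}.
$$

In this notation the gain of [2] is $2\operatorname{Re}\sqrt{p^2-(s+p+a_q)^2}$. It vanishes for all $q$ and $\Omega$ exactly when $|\vartheta|\le\pi/2$. We now determine which part of the range $|\vartheta|<\pi/2$ survives imperfections.

Remove the factor $e^{2\pi imn/N}$ from $w_n$. Then $L$ acts on the Fourier components $(\hat w_q,\overline{\hat w_{-q}})$ through the matrix

$$
\begin{pmatrix}a_q+b_q+p&p\\p&a_q-b_q+p\end{pmatrix}.\tag{9}
$$

Its upper eigenvalue is positive. Its lower eigenvalue and its determinant are

$$
\lambda(q)=a_q+p-R_q,
$$

$$
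D_q=a_q(a_q+2p)-b_q^2=4\Delta(1-\cos q)\big[p\cos\vartheta-\Delta(\cos q-\cos2\vartheta)\big].
$$

So $\lambda(q)>0$ for all $q\ne0$ exactly when $P>P_c$, where

$$
P_c=\frac{2\Delta}{\gamma}\,\frac{\sin^2\vartheta-\sin^2(\pi/N)}{\cos\vartheta}.\tag{10}
$$

For $P<P_c$ we have $\lambda(2\pi/N)<0$. Equation (10) is Paraoanu's energetic threshold [10]. It does not appear in the ideal gain spectrum, because the negative eigenvalues of $L$ are doubly degenerate. Mismatch between the cores lifts this degeneracy.

**Theorem 3.** Let $\beta_2>0$ and $|\vartheta|<\pi/2$.

(a) Let $P>P_c$. In every ring sufficiently close to the ideal one, the vortex continues to a CW that has no MI and is nonlinearly stable.

(b) Let $0<P<P_c$, excluding finitely many values of $P$. Set $q=2\pi/N$ and $Q=2q$. Keep $\gamma$, $\Delta$ and $\phi$ fixed, and detune the cores by $\delta_n=\epsilon d_n$, where

$$
\sum_n d_n=0,\qquad \hat d_Q=\frac1N\sum_n d_ne^{-iQn}\ne0 .
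$$

Define

$$
F=a_Q^2-b_Q^2+2(R_q-p)a_Q+2b_qb_Q,\qquad h=\frac{p\,|F|\,|\hat d_Q|}{R_q|D_Q|}.
$$

Then $h>0$. For each $|\tau|<h$ and all small $\epsilon>0$, the continued vortex has a growing mode at $\beta_2\Omega^2/2=-\lambda(q)+\epsilon\tau$, with power gain

$$
G=\frac{2\epsilon R_q}{|b_q|}\sqrt{h^2-\tau^2}+O(\epsilon^2).\tag{11}
$$

*Proof.* If $\lambda(q')\neq0$ for all $q'\neq0$, then $\ker L=\mathbb R\,i\psi$. The implicit function theorem on the slice $w\perp i\psi$ then continues the CW smoothly at fixed $k$.

In case (a), the positive eigenvalues of $L$ stay positive under a small change of parameters. The zero eigenvalue is fixed by phase invariance. Lemma 1(a) and Theorem 2(a) therefore apply.

In case (b), exclude the powers at which $\lambda(q')=0$ for some $q'\ne0$, or $\lambda(q')=\lambda(q)$ for some $q'\ne\pm q$. These are finitely many, because each $\lambda(q')$ is an analytic algebraic function of $p>0$ that tends to $a_{q'}$ as $p\to\infty$.

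*The eigenspace.* The eigenspace $V$ of $\lambda(q)$ is now a plane, whose unit vectors are

$$
w_n^\chi=N^{-1/2}\big(u_+e^{i(qn+\chi)}+u_-e^{-i(qn+\chi)}\big).
$$

Here $(u_+,u_-)$ is the real unit eigenvector of (9) for $\lambda(q)$, so that

$$
u_+^2-u_-^2=-b_q/R_q,\qquad 2u_+u_-=-p/R_q .
$$

The vectors $w^0$ and $w^{\pi/2}$ are orthonormal, and $\langle Jw^0,w^{\pi/2}\rangle=-b_q/R_q$. This is nonzero, because $P_c>0$ requires $\sin\vartheta\ne0$.

*The deformed pump.* Write the continued wave as $\psi_n(1+\epsilon\xi_n+O(\epsilon^2))$. Equation (2) gives $L\xi=-d$. Inverting (9), we find that $\xi$ has zero mean and

$$
\hat\xi_{-Q}=-\hat d_{-Q}\frac{a_Q+b_Q}{D_Q},\qquad \widehat{(\bar\xi)}_{-Q}=-\hat d_{-Q}\frac{a_Q-b_Q}{D_Q}.
$$

*The splitting.* From (3), the first-order change of $\langle w,Lw\rangle$ is $\epsilon$ times

$$
\sum_n\big[(d_n+4p\operatorname{Re}\xi_n)|w_n|^2+2p\operatorname{Re}(\bar\xi_nw_n^2)\big].
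$$

On $w^\chi$ the terms independent of $\chi$ vanish, since $d$ and $\xi$ have zero mean. What remains is $Ze^{2i\chi}+\text{c.c.}$, where

$$
Z=\hat d_{-Q}\Big[u_+u_-\Big(1-\frac{4pa_Q}{D_Q}\Big)-p\,\frac{(a_Q-b_Q)u_+^2+(a_Q+b_Q)u_-^2}{D_Q}\Big]=-\frac{pF\,\hat d_{-Q}}{2R_qD_Q}.
$$

The first-order perturbation restricted to $V$ thus has eigenvalues $\pm2|Z|=\pm h$.

*The gain.* Set $s=-\lambda(q)+\epsilon\tau$ and $\nu=\epsilon\mu$. The Schur complement of $L+s+\nu J$ on $V$ has determinant

$$
\epsilon^2\big[\tau^2-h^2+\mu^2b_q^2/R_q^2+O(\epsilon)\big].
$$

For $|\tau|<h$, its simple positive root $\mu$ gives (11).

*Nonvanishing of $F$.* Substituting $Q=2q$ gives

$$
F=16\Delta^2\sin^2q\,\big[\cos^2\vartheta\sin^2q+\sin^2\vartheta\cos q\,(1-\cos q)\big]+8\Delta(R_q-p)\cos\vartheta\sin^2q .
$$

For $N\ge4$ we have $\cos q\ge0$, so $F>0$. For $N=3$, the condition $P_c>0$ means $\pi/3<|\vartheta|<\pi/2$. Using $R_q-p<|b_q|=\sqrt3\,\Delta|\sin\vartheta|$, we obtain

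$$
F=9\Delta^2\cos2\vartheta+6\Delta(R_q-p)\cos\vartheta<6\sqrt3\,\Delta^2\sin\big(2|\vartheta|+\pi/3\big)<0 .
$$

Hence $h>0$ for every $N\geq3$. ∎

The twist proposed in [2] for suppressing MI with normal dispersion is $\vartheta=0$. Theorem 3 shows that this choice is nonlinearly stable and tolerates small imperfections at every power. At low power, however, the tolerant range shrinks from $|\vartheta|<\pi/2$ to $|\vartheta|\le\pi/N$.

As an example, take a straight six-core ring with $m=\pm2$. Then $|\vartheta|=\pi/3$, the ideal gain is zero at all powers, and $P_c=2\Delta/\gamma$. The peak of (11) reduces to

$$
G_{\max}=\Big[2+\frac{4(R_q-p)}{3\Delta}\Big]\epsilon|\hat d_Q|+O(\epsilon^2),\qquad R_q=\sqrt{\tfrac94\Delta^2+p^2}.
$$

Let $\gamma P=0.1\Delta$, the ratio used in figure 3 of [2], and detune a single core by a small amount $\delta$. After subtracting the mean detuning, $\epsilon|\hat d_Q|=|\delta|/6$. A band opens at $\beta_2\Omega^2\approx1.81\Delta$, with $G_{\max}\approx0.65|\delta|$.

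The new band has a distinctive signature. For $p\ll|b_q|$ one of $u_\pm$ dominates, so both sidebands carry mainly the same winding number, either $m+1$ or $m-1$. In the ideal ring, the winding numbers of the two sidebands must instead sum to $2m$ modulo $N$.

## VI. Conclusions

We have extended the theory of MI from uniform vortices in ideal rings to arbitrary CWs in rings of unequal cores, and to lit CWs in arrays of any geometry. Outside an algebraic set of arrays, the lowest eigenvalue of one symmetric matrix decides whether MI occurs, at every power and for either sign of dispersion. Except in the marginal case, it also decides nonlinear stability. For twisted rings, the boundary that survives imperfections is the critical power (10), and the gain below it is first order in the mismatch.

Theorem 1 uses generic detunings, couplings and Kerr coefficients together, whereas Theorem 3(b) needs only weak detunings. We have not treated general waves with dark cores outside the ring geometry, or the nonlinear fate of the exactly symmetric ring below $P_c$. Loss, walk-off and higher-order dispersion lie outside model (1).
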